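\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\textsc{Summing polynomials on infinite dimensional spaces: the exact range of exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m\geq 2$ and $p,q>0$. We prove that there is an infinite dimensional Banach space on which all continuous scalar-valued $m$-homogeneous polynomials are absolutely $(p;q)$-summing if and only if $\frac1p\leq\frac mq-\frac{m-2}{\max\{q,2\}}$. We construct a separable space of cotype 2 which realizes all these cases at once, as well as all possible cases for multilinear forms with mixed exponents. For $r\geq2$ we also find the optimal growth of the $r$-domination constant with the dimension.
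\end{abstract}

\section*{Introduction}

A recurrent question in the theory of absolutely summing polynomials and multilinear mappings, which goes back to Pietsch \cite{pietsch}, is to decide when \emph{all} mappings on a given space are summing. Results of this kind are called coincidence theorems. For instance, multilinear forms are always $(1;1,\ldots,1)$-summing (Defant and Voigt), and those of degree at least two on $\mathcal L_\infty$-spaces are $(1;2,\ldots,2)$-summing (P\'erez-Garc\'ia). We refer to \cite{BBPR1,BBPR2} for these and many other examples.

An $m$-homogeneous polynomial is \emph{absolutely $(p;q)$-summing} if it maps weakly $q$-summable sequences to absolutely $p$-summable ones, and \emph{$r$-dominated} if this happens for $(p;q)=(\frac rm;r)$. Botelho, Pellegrino and Rueda \cite{BPR1} proved that, for $m\geq3$ and $r\geq1$, every infinite dimensional Banach space carries a scalar-valued $m$-homogeneous polynomial which is not $r$-dominated. This settled a conjecture from \cite{BP}. The multilinear counterpart is due to Jarchow, Palazuelos, P\'erez-Garc\'ia and Villanueva \cite[Lemma 5.4]{Jar}. The theorem of \cite{BPR1} excludes the exponent $p=q/m$, and leads to the following questions.

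\medskip

\noindent\textbf{Problem 1.} For which $m\geq2$ and $p,q>0$ is there an infinite dimensional Banach space on which every continuous scalar-valued $m$-homogeneous polynomial is absolutely $(p;q)$-summing?

\medskip

\noindent\textbf{Problem 2.} Can one space serve for all such $m$, $p$ and $q$?

\medskip

We show that the answer to Problem 1 is
\begin{equation}\label{range}
\frac1p\ \leq\ \kappa_m(q):=\frac mq-\frac{m-2}{\max\{q,2\}},
\end{equation}
and that the answer to Problem 2 is yes. In particular, for $q\geq2$ the threshold is $p=q/2$, whatever the degree. We solve both problems also for multilinear forms with a different exponent in each variable.

Parts of this picture were known. Necessary conditions for spaces with unconditional basis appear in \cite{BP,Pel}. For real scalars, even $m$ and $p<1$, it is shown in \cite{BPR2} that coincidence makes the identity $(\frac{mp}{1-p};q)$-summing; see \cite{MPS} for quantitative versions. For real scalars and even $m$ this yields (\ref{range}) when $1\leq q\leq2$, but only $p\geq1$ when $q>2$. In the other direction, if the space may depend on $q\geq1$, examples can be assembled from the literature. For $q\geq2$ one takes $c_0$ and interpolates P\'erez-Garc\'ia's theorem. For $q\leq2$ one applies the results of Blasco, Botelho, Pellegrino and Rueda \cite{BBPR1} to Pisier's space \cite{P83}; the case $m=2$ is in \cite{BPR2}. The new points are the necessity of (\ref{range}) in full generality and the existence of a single extremal space. The latter requires a space of cotype 2 in which weakly summable sequences can be interpolated as they can in $c_0$.

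In Section \ref{nec} we prove the necessity, in a quantitative form. In Section \ref{space} we build the space, by applying Pisier's method \cite{P83} to a new family of extension problems. Problems 1 and 2 are solved in Section \ref{sol}. In Section \ref{fin} we show that, for $r\geq2$, the least $r$-domination constant of an $n$-dimensional space has order $n^{(m-2)/r}$.

\section{Notation}

Banach spaces are over $\mathbb K=\mathbb R$ or $\mathbb C$, and $m\geq2$ is an integer. We write $X^*$ for the dual of $X$, $B_X$ for its closed unit ball, and $\mathcal P(^mX)$, $\mathcal L(^mX)$ for the spaces of continuous scalar-valued $m$-homogeneous polynomials and $m$-linear forms, with the sup norms.

For $q>0$ and $x_1,\ldots,x_n\in X$ put $\|(x_j)\|_{w,q}=\sup_{\varphi\in B_{X^*}}\|(\varphi(x_j))\|_q$. If $q\geq1$ and $q'$ is its conjugate, this is the norm of the operator $\alpha\mapsto\sum\alpha_jx_j$ on $\ell_{q'}^n$. For an $m$-linear form $T$ and $P\in\mathcal P(^mX)$, let $\|T\|_{as(p;q_1,\ldots,q_m)}$ and $\|P\|_{as(p;q)}$ be the least constants $C\in[0,\infty]$ such that, respectively,
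\[
\|(T(x_j^1,\ldots,x_j^m))_j\|_p\leq C\prod_{l=1}^m\|(x_j^l)_j\|_{w,q_l},\qquad
\|(P(x_j))_j\|_p\leq C\|(x_j)_j\|_{w,q}^m
\]
for all finite sequences. The mappings with finite constant form the spaces $\mathcal L_{as(p;q_1,\ldots,q_m)}(^mX)$ and $\mathcal P_{as(p;q)}(^mX)$. We abbreviate $\|\cdot\|_{as(r/m;r)}$ to $\|\cdot\|_{d,r}$. Since variables can be permuted, it is enough to consider $q_1\geq\cdots\geq q_m>0$, and then we set
\[
\kappa(q_1,\ldots,q_m)=\frac1{q_1}+\frac1{q_2}+\sum_{l=3}^m\Big(\frac1{q_l}-\frac12\Big)^{+}.
\]
Thus $\kappa(q,\ldots,q)=\kappa_m(q)$.

The symbol $\E$ denotes the average over independent signs $\varepsilon_k=\pm1$. We let $C_2(X)$ be the least $C$ with $(\sum\|x_k\|^2)^{1/2}\leq C\,\E\|\sum\varepsilon_kx_k\|$ for all finite sequences, so that $X$ has cotype 2 when $C_2(X)<\infty$. The 2-summing norm of an operator is $\pi_2$. Our reference for the linear theory is \cite{DJT}.

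On the circle $\mathbb T$ we use normalized Lebesgue measure and the variable $\zeta$. The spaces $L_1$, $H^1$ and $H^\infty$ are the usual ones, $H_0^\infty=\{g\in H^\infty:g(0)=0\}$, and $\mathbb D$ is the open unit disc.

\section{The proof of the necessity}\label{nec}

The only tool we need is the classical Dvoretzky--Rogers lemma.

\begin{lemma}\label{DR}{\rm\cite[Lemma 1.3]{DJT}}
Every $2n$-dimensional normed space contains vectors $x_1,\ldots,x_n$ with $\|x_j\|\geq\frac12$ and $\|(x_j)\|_{w,2}\leq1$.
\end{lemma}

The forms used below are diagonal versions of those in \cite{Jar,BPR1}. Inserting random signs makes it unnecessary to estimate the cross terms.

\begin{theorem}\label{lower}
Let $\dim X\geq2n$, $p>0$ and $c=2^{-1/p}4^{-m}/9$.\\
{\rm(a)} For every $q>0$ there is $P\in\mathcal P(^mX)$ with $\|P\|\leq1$ and $\|P\|_{as(p;q)}\geq c\,n^{1/p-\kappa_m(q)}$.\\
{\rm(b)} For all $q_1\geq\cdots\geq q_m>0$ there is $T\in\mathcal L(^mX)$ with $\|T\|\leq1$ and $\|T\|_{as(p;q_1,\ldots,q_m)}\geq c\,n^{1/p-\kappa(q_1,\ldots,q_m)}$.
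\end{theorem}

\begin{proof}
Applying Lemma \ref{DR} in $X$ and in $X^*$, we find $x_j,y_j\in B_X$ and $\varphi_j,\psi_j\in B_{X^*}$, $1\leq j\leq n$, such that
\[
\|(x_j)\|_{w,2}\leq1,\quad \|(\psi_j)\|_{w,2}\leq1,\quad |\varphi_j(x_j)|\geq\tfrac12,\quad |\psi_j(y_j)|\geq\tfrac13.
\]
By the Cauchy--Schwarz inequality, each of the forms
\[
T_\varepsilon(x^1,\ldots,x^m)=\sum_{i=1}^n\varepsilon_i\,\psi_i(x^1)\psi_i(x^2)\prod_{l=3}^m\varphi_i(x^l)
\]
has norm at most 1. Since $\max\{|a+b|,|a-b|\}\geq|a|$, at any given point the modulus of this sum is at least that of its $j$-th term for at least half of the choices of signs. Averaging gives the following.

\smallskip
\noindent$(*)$ Given $\xi_1,\ldots,\xi_n\in X^m$, there is $\varepsilon$ such that, for at least $n/2$ indices $j$, $|T_\varepsilon(\xi_j)|$ is at least the modulus of the $j$-th term of $T_\varepsilon(\xi_j)$.
\smallskip

To prove (b), take $\xi_j=(y_j,y_j,x_j,\ldots,x_j)$. Then $\|(T_\varepsilon(\xi_j))\|_p\geq(n/2)^{1/p}2^{2-m}/9$, while $\|(y_j)\|_{w,q}\leq n^{1/q}$ and $\|(x_j)\|_{w,q}\leq n^{(1/q-1/2)^+}$ for every $q>0$.

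To prove (a), let $s=\max\{q,2\}$ and $t=n^{-1/s}$. For each $j$ consider the three vectors $x_j-ty_j$, $x_j$, $x_j+ty_j$. At most one of them has $|\varphi_j|<1/2$. The values of $\psi_j$ at these vectors are at mutual distance at least $t/3$, so at most one of them has $|\psi_j|<t/6$. Hence one of the three, call it $z_j$, satisfies
\[
|\varphi_j(z_j)|\geq\tfrac12\quad\text{and}\quad|\psi_j(z_j)|\geq\tfrac t6.
\]
We have $\|(z_j)\|_{w,s}\leq1+tn^{1/s}=2$, whence $\|(z_j)\|_{w,q}\leq2n^{1/q-1/s}$. Apply $(*)$ with $\xi_j=(z_j,\ldots,z_j)$ and put $P(x)=T_\varepsilon(x,\ldots,x)$. Then
\[
\|(P(z_j))\|_p\geq\Big(\frac n2\Big)^{1/p}\frac{2^{-m}}9\,n^{-2/s}\geq c\,n^{\frac1p-\frac2s-m(\frac1q-\frac1s)}\,\|(z_j)\|_{w,q}^m,
\]
and $\frac2s+m(\frac1q-\frac1s)=\kappa_m(q)$.
\end{proof}

\section{The construction of the extremal space}\label{space}

In this section the scalars are complex, except that Lemma \ref{known}(c) holds over both fields. We write $Q=L_1/H^1$, so that $Q^*=H_0^\infty$. The following published results will be used.

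\begin{lemma}\label{known}~\\
{\rm(a) (Bourgain \cite{Bou}; see also \cite[Chapter 6]{P86})} The space $Q$ has cotype $2$, and there is $C$ such that $\pi_2(v)\leq C\|v\|$ for every operator $v\colon Q\to\ell_2$.\\
{\rm(b) (Paley \cite{Paley}; see \cite{Fou} for the dual form of the second inequality)} There is $A\geq1$ such that, for all $f\in H^1$ and $\alpha\in\mathbb C^n$,
\[
\Big(\sum_{j\geq1}|\hat f(2^j)|^2\Big)^{1/2}\leq A\|f\|_1,\qquad
\|\alpha\|_2\leq A\dist\Big(\sum_{j=1}^n\alpha_j\bar\zeta^{2^j},H^1\Big).
\]
{\rm(c) (Maurey, Maurey--Pisier; see \cite[Chapters 11 and 12]{DJT})} If $X$ has cotype $2$, there is $C$ such that, for all $N$, we have $\pi_2(u)\leq C\,\E\|\sum\varepsilon_ku(e_k)\|$ for $u\colon\ell_2^N\to X$, and $\pi_2(u)\leq C\|u\|$ for $u\colon\ell_\infty^N\to X$.
\end{lemma}

Let $S$ be a closed subspace of a Banach space $V$, and let $K\geq1$. We call the pair $(V,S)$ \emph{$K$-admissible} if for all $b_1,\ldots,b_N\in V$ there are $c_k\in b_k+S$ with
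\begin{equation}\label{adm}
\max\Big\{\E\Big\|\sum\varepsilon_kc_k\Big\|,\ \Big(\sum\|c_k\|^2\Big)^{1/2}\Big\}\leq K\,\E\dist\Big(\sum\varepsilon_kb_k,S\Big).
\end{equation}
The next lemma is the basic step of Pisier's construction \cite{P83}, which builds on an idea of Kislyakov. We include the proof because the constants matter.

\begin{lemma}\label{push}
Let $(V,S)$ be $K$-admissible, let $V$ and $E$ be separable with $C_2(E)\leq2K$, and let $u\colon S\to E$ be an operator. There is a separable space $E'$ containing $E$ isometrically, with $C_2(E')\leq2K$, such that $u$ extends to $U\colon V\to E'$ with $\|U\|\leq2(K+1)\|u\|$.
\end{lemma}

\begin{proof}
We may assume $\|u\|=1/(2K+2)$. Put $\Delta=\{(s,-us):s\in S\}$ and $E'=(V\oplus_1E)/\Delta$. The map $y\mapsto(0,y)+\Delta$ is an isometry on $E$, and $Ub=(b,0)+\Delta$ is a contraction extending $u$.

Let $z_k=(b_k,y_k)+\Delta$ satisfy $\E\|\sum\varepsilon_kz_k\|<1$. Changing representatives, we may suppose that (\ref{adm}) holds with $c_k=b_k$. Choose representatives $(f(\varepsilon),g(\varepsilon))$ of $\sum\varepsilon_kz_k$ such that $\alpha=\E\|f\|$ and $\beta=\E\|g\|$ satisfy $\alpha+\beta<1$. Then $f-\sum\varepsilon_kb_k\in S$, so the right-hand side of (\ref{adm}) is at most $K\alpha$. Moreover,
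\[
\sum\varepsilon_ky_k=g+u\Big(f-\sum\varepsilon_kb_k\Big),
\]
which gives $\E\|\sum\varepsilon_ky_k\|\leq\beta+\|u\|(1+K)\alpha=\beta+\alpha/2$. Therefore
\[
\Big(\sum\|z_k\|^2\Big)^{1/2}\leq\Big(\sum\|b_k\|^2\Big)^{1/2}+\Big(\sum\|y_k\|^2\Big)^{1/2}\leq K\alpha+2K\Big(\beta+\frac\alpha2\Big)<2K.\qedhere
\]
\end{proof}

We now describe the pairs to which this lemma will be applied. For $0<\theta<1$ let $\Gamma_\theta=\{e^{it}:|t|<\pi\theta\}$. Let $V_{n,\theta}$ be the space of integrable functions $f\colon\mathbb T\to\mathbb C^n$ with the norm
\[
\|f\|=\int_{\Gamma_\theta}\|f(\zeta)\|_2+\int_{\mathbb T\setminus\Gamma_\theta}\|f(\zeta)\|_1,
\]
and let $S_n$ be the subspace of functions with all coordinates in $H^1$. Note that $(V_{1,\theta},S_1)=(L_1,H^1)$. Let $R_n\subseteq Q$ be the span of the classes of $\bar\zeta^{2^j}$, $1\leq j\leq n$.

\begin{lemma}\label{pairs}
There is an absolute constant $K$ such that all the pairs $(V_{n,\theta},S_n)$ and $(Q,R_n)$ are $K$-admissible.
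\end{lemma}

\begin{proof}
We first record a form of Bourgain's theorem. There is $K_0$ such that, if $f_1,\ldots,f_N\in L_1$, $g_1,\ldots,g_N\in H_0^\infty$ and $\sum|g_k|^2\leq1$ a.e., then
\begin{equation}\label{bou}
\Big|\sum_k\int f_kg_k\Big|\leq K_0\,\E\dist\Big(\sum\varepsilon_kf_k,H^1\Big).
\end{equation}
Indeed, define $u\colon\ell_2^N\to Q$ by $ue_k=f_k+H^1$ and $v\colon Q\to\ell_2^N$ by $v(f+H^1)=(\int fg_k)_k$. Then $\|v\|\leq1$, and the left-hand side is $|\operatorname{tr}(vu)|\leq\pi_2(v)\pi_2(u)$. So (\ref{bou}) follows from Lemma \ref{known}(a) and (c).

Let $V=V_{n,\theta}$. Give $V^N$ the norm $\|(\sum_k|c_k|^2)^{1/2}\|_V$, where the square function is taken coordinatewise. By the Cauchy--Schwarz and Minkowski inequalities, this norm dominates the left-hand side of (\ref{adm}). Let $d$ be the distance in this norm from $(b_k)$ to $(S_n)^N$. By the Hahn--Banach theorem,
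\[
d=\sum_{j=1}^n\sum_{k=1}^N\int b_{kj}g_{kj}
\]
for some $g_{kj}\in H_0^\infty$ such that the functions $w_j=(\sum_k|g_{kj}|^2)^{1/2}$ satisfy $\sum_jw_j^2\leq1$ a.e.\ on $\Gamma_\theta$ and $\max_jw_j\leq1$ a.e.\ off $\Gamma_\theta$. Let $W_j$ be an outer function with $|W_j|=w_j+1/n$ on $\mathbb T$. Both $W_j$ and $1/W_j$ belong to $H^\infty$. For $f=(f_j)\in V$ we have $\sum_j\|W_jf_j\|_1\leq2\|f\|$, and hence
\[
\sum_j\dist(W_jf_j,H^1)\leq2\dist(f,S_n).
\]
For each $j$ apply (\ref{bou}) to the functions $W_jb_{kj}$ and $g_{kj}/W_j$, and add the results. We get $d\leq2K_0\,\E\dist(\sum\varepsilon_kb_k,S_n)$. Thus (\ref{adm}) holds with $K=3K_0$. (If its right-hand side vanishes, then all $b_k\in S_n$ and we take $c_k=0$.)

The second family is covered by Pisier's lifting theorem \cite{P82}; here is a direct argument. By Lemma \ref{known}(b), $R_n$ is $A$-isomorphic to a Hilbert space. Given $b_k\in Q$, choose an odd function $F\colon\{-1,1\}^N\to Q$ such that $F(\varepsilon)$ has least norm in $\sum\varepsilon_kb_k+R_n$. Put $c_k=\E(\varepsilon_kF)\in b_k+R_n$ and $L=\sum\varepsilon_kc_k$. Then $F-L$ takes values in $R_n$, and its Walsh expansion contains only degrees $\geq3$. For $0<t<1$, the operator multiplying the terms of degree $i$ by $t^i$ is convolution with a probability measure. Applying it to $F=L+(F-L)$ we obtain, in the norm of $L_2(Q)$,
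\[
t\|L\|\leq\|F\|+At^3\|F-L\|.
\]
With $t=(2A)^{-1/2}$ this yields $\|L\|\leq(1+2/t)\|F\|$. Kahane's inequality in $Q/R_n$ bounds $\|F\|$ by an absolute multiple of $\E\dist(\sum\varepsilon_kb_k,R_n)$. Since $Q$ has cotype 2, (\ref{adm}) follows.
\end{proof}

Let $h_\theta$ be the Poisson integral of the indicator function of $\Gamma_\theta$. Let $\tau_\theta$ be the analytic function on $\mathbb D$ with real part $h_\theta$ and $\tau_\theta(0)=\theta$.

\begin{theorem}\label{Z}
There are a separable infinite dimensional complex Banach space $Z$ of cotype $2$ and a constant $M\geq1$ such that the following hold for all $n$ and all $x_1,\ldots,x_n\in Z$.\\
{\rm(a)} There is an analytic $F\colon\mathbb D\to Z$ with $F(0)=0$ and
\[
\sup_{z\in\mathbb D}\Big\|F(z)+\sum_{j=1}^n\bar z^{2^j}x_j\Big\|\leq M\|(x_j)\|_{w,2}.
\]
{\rm(b)} There is an analytic $G\colon\mathbb D\to Z$, bounded by $M\|(x_j)\|_{w,2}$, whose Taylor coefficient of order $2^j$ is $x_j$ for $1\leq j\leq n$.\\
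{\rm(c)} For every rational $q>2$ there are analytic $F_j\colon\mathbb D\to Z$ with $F_j(0)=x_j$ such that, for $\theta=2/q$ and all $z\in\mathbb D$, $\alpha\in\mathbb C^n$,
\[
\Big\|\sum_j\alpha_jF_j(z)\Big\|\leq M\|(x_j)\|_{w,q}\big(h_\theta(z)\|\alpha\|_2+(1-h_\theta(z))\|\alpha\|_1\big).
\]
\end{theorem}

\begin{proof}
Consider the countable family of triples $(V,S,\rho)$, where $\rho\colon S\to\mathbb C^n$ is a surjection, of the following three kinds:
\begin{enumerate}
\item[(A)] $(V,S)=(L_1,H^1)$ and $\rho f=(\hat f(2^j))_{j=1}^n$;
\item[(B)] $(V,S)=(Q,R_n)$ and $\rho(\sum\alpha_j\bar\zeta^{2^j}+H^1)=\alpha$;
\item[(C)] $(V,S)=(V_{n,\theta},S_n)$, where $\theta=2/q$ and $q>2$ is rational, and $\rho f=f(0)$.
\end{enumerate}
In cases (A) and (B), $\|\rho\colon S\to\ell_2^n\|\leq A$ by Lemma \ref{known}(b). In case (C), $\|\rho\colon S\to\ell_{q'}^n\|\leq1$. To see this, let $\|\beta\|_q\leq1$ and put $\beta_j(z)=\frac{\beta_j}{|\beta_j|}|\beta_j|^{q\tau_\theta(z)/2}$, or $\beta_j(z)=0$ if $\beta_j=0$. These are bounded analytic functions with $\beta_j(0)=\beta_j$. Their boundary values lie in the unit ball of $\ell_2^n$ on $\Gamma_\theta$, and in that of $\ell_\infty^n$ off $\Gamma_\theta$. Hence, for $f\in S_n$,
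\[
\Big|\sum_j\beta_jf_j(0)\Big|=\Big|\int\sum_j\beta_j(\zeta)f_j(\zeta)\Big|\leq\|f\|.
\]

Let $K$ be as in Lemma \ref{pairs}. Starting from $E_0=\ell_2$, for which $C_2(E_0)\leq2$, we construct separable spaces $E_0\subseteq E_1\subseteq\cdots$ with $C_2(E_k)\leq2K$. Once $E_k$ is defined, we choose for each triple a countable dense set of operators $v\colon\mathbb C^n\to E_k$. At each step we apply Lemma \ref{push} to one operator $v\rho$ already chosen, following a diagonal enumeration so that each of them is eventually treated. Let $Z$ be the completion of $\bigcup_kE_k$. Then $C_2(Z)\leq2K$.

Fix a triple. On the operators $v\colon\mathbb C^n\to Z$, the norm $\|v\rho\|$ is equivalent to the usual one, and the operators that were treated form a dense set. So every $v\neq0$ is a sum $\sum_iv_i$ of treated operators with $\sum_i\|v_i\rho\|\leq2\|v\rho\|$. Adding their extensions, we see that $v\rho$ extends to an operator $U\colon V\to Z$ with $\|U\|\leq4(K+1)\|v\rho\|$.

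Take $v\alpha=\sum\alpha_jx_j$ and $M=4(K+1)A$. Then $\|U\|\leq M\|(x_j)\|_{w,2}$ in cases (A) and (B), and $\|U\|\leq M\|(x_j)\|_{w,q}$ in case (C). We evaluate $U$ at the Poisson kernel
\[
\omega_z(\zeta)=\sum_{k\geq0}\bar z^k\zeta^k+\sum_{k\geq1}z^k\bar\zeta^k,
\]
which is positive and has integral 1. In case (A),
\[
U\omega_z=\sum_j\bar z^{2^j}x_j+\sum_{k\geq1}z^kU(\bar\zeta^k),
\]
which proves (a). In case (B), $G(z)=U(\omega_z+H^1)=\sum_{k\geq1}z^kU(\bar\zeta^k+H^1)$ proves (b). In case (C), the functions
\[
F_j(z)=U(\omega_ze_j)=x_j+\sum_{k\geq1}z^kU(\bar\zeta^ke_j)
\]
prove (c), because the norm of $\omega_z\alpha$ in $V_{n,\theta}$ is $h_\theta(z)\|\alpha\|_2+(1-h_\theta(z))\|\alpha\|_1$.
\end{proof}

The conjugate space $\overline Z$, in which $\lambda$ acts as $\bar\lambda$, also satisfies (a), (b) and (c). It suffices to replace $z$ by $\bar z$ in the functions above and to note that $h_\theta(\bar z)=h_\theta(z)$.

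\section{The solution of Problems 1 and 2}\label{sol}

The first step of the next proof follows Pisier's use of lacunary series in \cite{P83}. The second step is an interpolation argument, made possible by Theorem \ref{Z}(c).

\begin{theorem}\label{critical}
Let each of $Z_1,\ldots,Z_m$ be $Z$ or $\overline Z$, and let $q\geq2$. Every continuous $m$-linear form $T$ on $Z_1\times\cdots\times Z_m$ satisfies $\|T\|_{as(q/2;q,\ldots,q)}\leq M^{2m}\|T\|$.
\end{theorem}

\begin{proof}
Assume $\|T\|\leq1$, and let $(x_j^l)_{j=1}^n$ in $Z_l$ have weak $q$-norm at most 1.

Let first $q=2$. Take $F$ as in Theorem \ref{Z}(a) for $(x_j^1)$, and put $\Phi(z)=F(z)+\sum_j\bar z^{2^j}x_j^1$. For $l\geq2$ take $G_l$ as in Theorem \ref{Z}(b) for $(x_j^l)$. For $0<t<1$, termwise integration gives
\[
\int_{\mathbb T^{m-1}}T\big(\Phi(t\zeta_2\cdots\zeta_m),G_2(t\zeta_2),\ldots,G_m(t\zeta_m)\big)=\sum_jt^{m2^j}T(x_j^1,\ldots,x_j^m),
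\]
since the part coming from $F$ contains only strictly positive powers of $\zeta_2$. The integrand is bounded by $M^m$. Letting $t\to1$, and multiplying the $x_j^1$ by suitable unimodular scalars, we obtain
\begin{equation}\label{two}
\|T\|_{as(1;2,\ldots,2)}\leq M^m.
\end{equation}

Now let $q>2$ be rational, $p=q/2$ and $\theta=1/p$. Take $F_j^l$ as in Theorem \ref{Z}(c) for $(x_j^l)$. Then
\[
\|F_j^l(z)\|\leq M,\qquad\|(F_j^l(z))_j\|_{w,2}\leq M\big(h_\theta(z)+\sqrt n\,(1-h_\theta(z))\big).
\]
Given $a\in\mathbb C^n$ with $\|a\|_{p'}=1$, put $a_j(z)=\frac{a_j}{|a_j|}|a_j|^{p'(1-\tau_\theta(z))}$, or $a_j(z)=0$ if $a_j=0$. Thus $a_j(0)=a_j$ and $|a_j(z)|\leq1$. The function
\[
g(z)=\sum_ja_j(z)\,T\big(F_j^1(z),\ldots,F_j^m(z)\big)
\]
is bounded and analytic on $\mathbb D$. When $z$ tends to a point of $\Gamma_\theta$, we have $h_\theta(z)\to1$, and (\ref{two}) gives $\limsup|g(z)|\leq M^{2m}$. When $z$ tends to a point of $\mathbb T\setminus\overline{\Gamma_\theta}$, we have $\sum_j|a_j(z)|\to1$, so $\limsup|g(z)|\leq M^m$. Only two boundary points are left out and $g$ is bounded, so
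\[
\Big|\sum_ja_jT(x_j^1,\ldots,x_j^m)\Big|=|g(0)|\leq M^{2m}.
\]
The supremum over $a$ gives the result for rational $q$. For fixed finite sequences both sides of the summing inequality are continuous in $q$, so it holds for all $q\geq2$.
\end{proof}

To reach exponents below 2 we use a splitting property that goes back to Maurey \cite{Mau}; see \cite{BBPR1,BBPR2} for its use with multilinear mappings. We give a proof that includes $q<1$.

\begin{lemma}\label{split}
Let $X$ be a real or complex space of cotype $2$, $0<q\leq1$ and $\frac1s=\frac1q-\frac12$. There is $C_q$ such that every finite sequence of nonzero vectors of $X$ can be written as $x_j=\lambda_jy_j$ with $\lambda_j>0$, $\|\lambda\|_s\leq1$ and $\|(y_j)\|_{w,2}\leq C_q\|(x_j)\|_{w,q}$.
\end{lemma}

\begin{proof}
Let $q=1$. Lemma \ref{known}(c) and Pietsch's domination theorem on $\ell_\infty^n$ give a probability vector $\mu$ with $\|\sum\alpha_jx_j\|\leq C_1\|(x_j)\|_{w,1}(\sum\mu_j|\alpha_j|^2)^{1/2}$ for all $\alpha$. Take $\lambda_j=\mu_j^{1/2}$.

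Let $q<1$, and put $\sigma=s/2\in(0,1)$. Let $\gamma\in(0,\infty)$ be the infimum of $\|(y_j)\|_{w,2}$ over all factorizations $x_j=\lambda_jy_j$ with $\lambda_j>0$ and $\|\lambda\|_s\leq1$. Given such a factorization, put $z_j=\lambda_j^\sigma y_j$. For $\varphi\in X^*$ we have $|\varphi(z_j)|=|\varphi(x_j)|^\sigma|\varphi(y_j)|^{1-\sigma}$, and $\frac\sigma q+\frac{1-\sigma}2=1$. So H\"older's inequality gives
\[
\|(z_j)\|_{w,1}\leq\|(x_j)\|_{w,q}^\sigma\|(y_j)\|_{w,2}^{1-\sigma}.
\]
Write $z_j=\nu_jy_j'$ by the case $q=1$. Then $x_j=\lambda_j^{1-\sigma}\nu_jy_j'$ and $\|(\lambda_j^{1-\sigma}\nu_j)\|_s\leq1$. Hence $\gamma\leq C_1\|(x_j)\|_{w,q}^\sigma\gamma^{1-\sigma}$, that is, $\gamma\leq C_1^{1/\sigma}\|(x_j)\|_{w,q}$.
\end{proof}

Let $Z_{\mathbb C}=Z$, and let $Z_{\mathbb R}$ be $Z$ regarded as a real space. Both are separable, infinite dimensional and of cotype 2.

\begin{theorem}\label{main}
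Let $\mathbb K=\mathbb R$ or $\mathbb C$, $m\geq2$ and $p,q>0$. The following are equivalent.\\
{\rm(i)} $\mathcal P_{as(p;q)}(^mX)=\mathcal P(^mX)$ for some infinite dimensional Banach space $X$ over $\mathbb K$.\\
{\rm(ii)} $\mathcal P_{as(p;q)}(^mZ_{\mathbb K})=\mathcal P(^mZ_{\mathbb K})$.\\
{\rm(iii)} $\frac1p\leq\frac mq-\frac{m-2}{\max\{q,2\}}$.

\smallskip
\noindent For $q_1\geq\cdots\geq q_m>0$, the same equivalence holds for the equality $\mathcal L_{as(p;q_1,\ldots,q_m)}(^mX)=\mathcal L(^mX)$, with {\rm(iii)} replaced by $\frac1p\leq\kappa(q_1,\ldots,q_m)$.

\smallskip
\noindent Moreover, for every infinite dimensional $X$ there is a residual set of polynomials in $\mathcal P(^mX)$, each of which fails to be absolutely $(p;q)$-summing for all pairs $(p,q)$ violating {\rm(iii)}.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). Suppose that $1/p>\kappa_m(q)$ and that $X$ is infinite dimensional. The sets $\{P:\|P\|_{as(p;q)}\leq k\}$, $k\in\mathbb N$, are closed in $\mathcal P(^mX)$. If one of them had an interior point, the quasi-norm $\|\cdot\|_{as(p;q)}$ would be bounded on the unit ball, contrary to Theorem \ref{lower}(a). So $\mathcal P_{as(p;q)}(^mX)$ is meagre, and (i) fails by Baire's theorem. For forms we use Theorem \ref{lower}(b) in the same way.

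This also proves the last assertion. Indeed, if $1/p>\kappa_m(q)$, there are positive rationals $\tilde p\geq p$ and $\tilde q\leq q$ with $1/\tilde p>\kappa_m(\tilde q)$, and $\mathcal P_{as(p;q)}(^mX)\subseteq\mathcal P_{as(\tilde p;\tilde q)}(^mX)$. So only countably many meagre sets have to be removed.

(iii)$\Rightarrow$(ii). It suffices to treat forms, and we may assume $1/p=\kappa(q_1,\ldots,q_m)$. Call a tuple of exponents \emph{good} if every $m$-linear form on $Z_{\mathbb K}$ is summing with these exponents.

For $s\geq2$ the tuple $(s/2;s,\ldots,s)$ is good. In the complex case this is Theorem \ref{critical}. In the real case, regard $T$ as complex-valued and decompose it in each variable by means of
\[
T(x)=\tfrac12\big(T(x)-iT(ix)\big)+\tfrac12\big(T(x)+iT(ix)\big).
\]
This writes $T$ as a sum of $2^m$ forms of the kind considered in Theorem \ref{critical}. The complex weak $s$-norm of a sequence is at most twice the real one, so the claim follows.

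Two standard operations preserve goodness (compare \cite{BBPR1}).

\smallskip
\noindent(R) \emph{One may decrease $1/p$ and one of the $1/q_l$ by the same amount $1/t$, provided both stay positive.} For this, apply the summing inequality with $(a_jx_j^l)_j$ in the $l$-th variable, use H\"older's inequality, and take the supremum over $\|a\|_t\leq1$.

\smallskip
\noindent(L) \emph{If $q_l=2$, one may increase $1/p$ and $1/q_l$ by the same amount $\delta>0$.} If $\delta\geq1/2$, this follows from Lemma \ref{split} and H\"older's inequality. If $\delta<1/2$, use the amount $1/2$ and then apply (R).

\smallskip
Put $s_l=\max\{q_l,2\}$. The tuple $(s_2/2;s_2,\ldots,s_2)$ is good. Weak norms decrease as the exponent grows, so $(s_2/2;s_2,s_2,s_3,\ldots,s_m)$ is good too. By (R) in the first variable, $(p_0;s_1,\ldots,s_m)$ is good, where $1/p_0=1/s_1+1/s_2$. Finally apply (L) in each variable with $q_l<2$. We arrive at the good tuple $(p;q_1,\ldots,q_m)$, because
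\[
\frac1{s_1}+\frac1{s_2}+\sum_{l=1}^m\Big(\frac1{q_l}-\frac12\Big)^+=\kappa(q_1,\ldots,q_m).\qedhere
\]
\end{proof}

For $(p;q)=(r/m;r)$, condition (iii) holds only when $m=2$, so the theorem of \cite{BPR1} is a special case. Theorem \ref{main} also shows that the powers of $n$ in Theorem \ref{lower} are optimal for sequences of length $n$ whenever they are positive. Indeed, on $Z_{\mathbb K}$ the matching upper bounds follow from the case $1/p=\kappa$ by H\"older's inequality.

\section{The finite dimensional case}\label{fin}

Define the $r$-domination constant of $X$ by
\[
D_{m,r}(X)=\sup\{\|P\|_{d,r}:P\in\mathcal P(^mX),\ \|P\|\leq1\}.
\]

\begin{theorem}\label{finite}
There are absolute constants $c,C>0$ such that, for all $m\geq2$, $r\geq1$ and every $n$-dimensional space $X$,
\[
D_{m,r}(X)\geq c^m\,n^{(m-2)/\max\{r,2\}}.
\]
Moreover, if $r\geq2$, then $D_{m,r}(\ell_\infty^n)\leq C^mn^{(m-2)/r}$.
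\end{theorem}

\begin{proof}
The lower bound is trivial for $n=1$. For $n\geq2$ it is Theorem \ref{lower}(a) with $p=r/m$, $q=r$ and $\lfloor n/2\rfloor\geq n/3$ in place of $n$.

For the upper bound, polarization and complexification cost at most a factor $(2e)^m$. So let $T$ be an $m$-linear form of norm at most 1 on the complex space $\ell_\infty^n$. For sequences of length $N$ in $\ell_\infty^n$, the weak $r$-norm is the norm of $\ell_\infty^n(\ell_r^N)$. Let $K_G$ be Grothendieck's constant. We claim that, for $2\leq r\leq\infty$,
\begin{equation}\label{claim}
\|(T(x_j^1,\ldots,x_j^m))_j\|_{r/2}\leq2^{m-2}K_G\,\|(x_j^1)\|_{w,r}\|(x_j^2)\|_{w,r}\prod_{l=3}^m\max_j\|x_j^l\|_r.
\end{equation}

This is clear for $r=\infty$. Let $r=2$, and assume $\|x_j^l\|_2\leq1$ for $l\geq3$. By Khinchin's inequality and the Hahn--Banach theorem, $x_j^l=\E(f_j^l(\varepsilon)\varepsilon)$ for some functions $f_j^l$ on $\{-1,1\}^n$ with $|f_j^l|\leq2$. With independent sign vectors $\varepsilon^3,\ldots,\varepsilon^m$ we get
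\[
\sum_j|T(x_j^1,\ldots,x_j^m)|\leq2^{m-2}\,\E\sum_j|T(x_j^1,x_j^2,\varepsilon^3,\ldots,\varepsilon^m)|.
\]
Grothendieck's inequality for the bilinear forms $T(\cdot,\cdot,\varepsilon^3,\ldots,\varepsilon^m)$ now gives (\ref{claim}). The remaining values of $r$ follow by multilinear complex interpolation \cite[Theorems 4.4.1 and 5.1.2]{BL} in the scales $\ell_\infty^n(\ell_r^N)$, $\ell_\infty^N(\ell_r^n)$ and $\ell_{r/2}^N$.

For arbitrary sequences and $l\geq3$, write $x_j^l=\lambda_j^ly_j^l$ with $\lambda_j^l=\|x_j^l\|_r$ and $\|y_j^l\|_r\leq1$. Then $\|\lambda^l\|_r\leq n^{1/r}\|(x_j^l)_j\|_{w,r}$. Apply (\ref{claim}) to $(x_j^1,x_j^2,y_j^3,\ldots,y_j^m)$, and use H\"older's inequality with $\frac mr=\frac2r+\frac{m-2}r$. This yields $\|T\|_{as(r/m;r,\ldots,r)}\leq2^{m-2}K_G\,n^{(m-2)/r}$.
\end{proof}

For $1\leq r<2$ we have not determined the optimal growth of $D_{m,r}$ with the dimension, and Theorem \ref{finite} gives only a lower bound.

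\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{BBPR1} O. Blasco, G. Botelho, D. Pellegrino and P. Rueda, \emph{Summability of multilinear mappings: Littlewood, Orlicz and beyond}, Monatsh. Math. 163 (2011), 131--147; arXiv:0810.2132.

\bibitem{BBPR2} O. Blasco, G. Botelho, D. Pellegrino and P. Rueda, \emph{Coincidence results for summing multilinear mappings}, arXiv:1103.4040.

\bibitem{BP} G. Botelho and D. Pellegrino, \emph{Scalar-valued dominated polynomials on Banach spaces}, Proc. Amer. Math. Soc. 134 (2006), 1743--1751.

\bibitem{BPR1} G. Botelho, D. Pellegrino and P. Rueda, \emph{Dominated polynomials on infinite dimensional spaces}, Proc. Amer. Math. Soc. 138 (2010), 209--216; arXiv:0809.4496.

\bibitem{BPR2} G. Botelho, D. Pellegrino and P. Rueda, \emph{Dominated bilinear forms and 2-homogeneous polynomials}, Publ. Res. Inst. Math. Sci. 46 (2010), 201--208; arXiv:0905.2079.

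\bibitem{Bou} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. 152 (1984), 1--48.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing Operators}, Cambridge University Press, 1995.

\bibitem{Fou} J. J. F. Fournier, \emph{An interpolation problem for coefficients of $H^\infty$ functions}, Proc. Amer. Math. Soc. 42 (1974), 402--408.

\bibitem{Jar} H. Jarchow, C. Palazuelos, D. P\'erez-Garc\'ia and I. Villanueva, \emph{Hahn--Banach extension of multilinear forms and summability}, J. Math. Anal. Appl. 336 (2007), 1161--1177.

\bibitem{MPS} M. Maia, D. Pellegrino and J. Santos, \emph{An index of summability for pairs of Banach spaces}, arXiv:1602.03363.

\bibitem{Mau} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11 (1974).

\bibitem{Paley} R. E. A. C. Paley, \emph{On the lacunary coefficients of power series}, Ann. of Math. 34 (1933), 615--616.

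\bibitem{Pel} D. Pellegrino, \emph{On scalar-valued nonlinear absolutely summing mappings}, arXiv:math/0310147.

\bibitem{pietsch} A. Pietsch, \emph{Ideals of multilinear functionals}, Proceedings of the Second International Conference on Operator Algebras, Ideals and their Applications in Theoretical Physics (Leipzig, 1983), Teubner, 185--199.

\bibitem{P82} G. Pisier, \emph{Quotients of Banach spaces of cotype $q$}, Proc. Amer. Math. Soc. 85 (1982), 32--36.

\bibitem{P83} G. Pisier, \emph{Counterexamples to a conjecture of Grothendieck}, Acta Math. 151 (1983), 181--208.

\bibitem{P86} G. Pisier, \emph{Factorization of Linear Operators and Geometry of Banach Spaces}, CBMS Regional Conference Series 60, Amer. Math. Soc., 1986.

\end{thebibliography}

\end{document}
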